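\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide,url}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\muhat{{\bm\mu}}
\def\sighat{{\bm\sigma}}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\F{\mathbb{F}}
\def\calU{\mathcal{U}}\def\calP{\mathcal{P}}\def\calC{\mathcal{C}}\def\calD{\mathcal{D}}
\def\calB{\mathcal{B}}\def\calH{\mathcal{H}}\def\calQ{\mathcal{Q}}\def\calS{\mathcal{S}}
\def\Tau{\mathcal{T}}
\def\g{\mathfrak{g}}\def\fn{\mathfrak{n}}\def\fu{\mathfrak{u}}\def\ft{\mathfrak{t}}
\def\fl{\mathfrak{l}}\def\fb{\mathfrak{b}}\def\fM{\mathfrak{M}}
\def\bU{\mathbf{U}}\def\sU{\mathsf{U}}\def\sN{\mathsf{N}}
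\def\GL{{\rm GL}}\def\GU{{\rm GU}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}

\begin{document}

\title{Horn inequalities and a polynomial time algorithm\\ for tensor products of unipotent characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tuples of partitions $\muhat$ such that, for some $N\geq1$, the tensor product of the unipotent characters of a finite general linear group indexed by $N\muhat$ contains the trivial character. For a bounded number of parts, they are the solutions of an explicit finite system of linear inequalities indexed by elements of a Kac--Moody Weyl group. The same system answers the question for finite unitary groups and large $q$, so Ennola duality holds without correction for the asymptotic support. The condition is equivalent to the non-emptiness of a polytope of polynomial dimension, and it can be decided in deterministic polynomial time. The main step shows that the moment cone of an infinite-dimensional nilradical is already attained on a Schubert variety of polynomial dimension.
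\end{abstract}

\tableofcontents

\section{Introduction}

For a partition $\mu$ of $n$, let $\calU_\mu$ and $\calU'_\mu$ be the unipotent characters of $\GL_n(\F_q)$ and $\GU_n(\F_q)$ labelled by $\mu$, where $(n)$ labels the trivial character. Given a $k$-tuple $\muhat=(\mu^1,\dots,\mu^k)$ of partitions of $n$, the multiplicities
$$
U_\muhat(q)=\langle\calU_{\mu^1}\otimes\cdots\otimes\calU_{\mu^k},1\rangle,\qquad
U'_\muhat(q)=\langle\calU'_{\mu^1}\otimes\cdots\otimes\calU'_{\mu^k},1\rangle
$$
are polynomials in $q$. The most basic thing to ask about them is:
\begin{center}
{\it Which of these polynomials are non-zero, and can one decide it efficiently?}
\end{center}

There are two classical models for an answer. For Littlewood--Richardson coefficients, Klyachko \cite{Kl} described by linear inequalities the triples that have a multiple with non-zero coefficient. Knutson and Tao \cite{KT} showed that no multiple is needed, and linear programming then decides non-vanishing in polynomial time \cite{MS}. For Kronecker coefficients the asymptotic support is again a polyhedral cone with known inequalities (see \cite{R1,VW}). However, non-vanishing is NP-hard \cite{IMW}. Membership in the cone lies in NP and in coNP \cite{BCMW}, and we know of no polynomial time algorithm for it.

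The polynomials $U_\muhat$ look harder than both. Letellier \cite{L} proved that their coefficients are non-negative and that the Kronecker coefficient is one of the summands of $U_\muhat(0)$. His non-vanishing criterion runs over all tuples of roots of a star-shaped graph of the right total size, and each term is a multiplicity of Kronecker or plethystic type. Further results are due to Scognamiglio \cite{Sco}, and to Letellier and Nam \cite{LN}, who proved an analogue of the Saxl conjecture. For unitary groups, Letellier and Rodriguez-Villegas \cite{LRV} constructed polynomials $\Tau_\muhat(u,q)$ with non-negative coefficients such that
\begin{equation}\label{LRV}
U_\muhat(q)=\Tau_\muhat(1,q),\qquad U'_\muhat(q)=\pm\Tau_\muhat(-1,-q).
\end{equation}
The signs can cause complete cancellation. For $\muhat=((2,1),(2,1),(2,1))$ one has $U_\muhat=2$ and $U'_\muhat=0$.
\bigskip

Our first result (Theorem \ref{main}) is the analogue of Klyachko's theorem. Let $N\muhat$ be obtained by multiplying all parts by $N$. Then $U_{N\muhat}\neq0$ for some $N\geq1$ if and only if
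$$
(\varpi,\beta_\muhat)\geq0\qquad\text{for every Horn weight }\varpi .
$$
Here $\beta_\muhat$ is the dimension vector of the star-shaped graph attached to $\muhat$. The Horn weights are Weyl group translates of fundamental weights, singled out by the non-vanishing of a determinant. Once $k$ and the number of parts are fixed there are finitely many of them, although the root system is of indefinite type.

Our second result (also Theorem \ref{main}) is that the cancellations for unitary groups disappear after stretching:
$$
U_{N\muhat}\neq0\ \text{ for some }N\quad\Longleftrightarrow\quad U'_{N\muhat}\neq0\ \text{ for some }N .
$$

Our third result (Theorem \ref{algo}) is that these conditions can be decided in deterministic polynomial time. The number of factors and the number of parts belong to the input, and the parts are written in binary. In this respect finite general linear groups behave like $\GL_n(\C)$. The algorithm tests whether an explicit polytope $\Pi(\muhat)$ is empty. When the partitions have at most $h$ parts, this polytope has dimension $O(k^2h^4)$.

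Finally (Corollary \ref{fg}), for fixed $k$ and $h$ the $\muhat$ with $U_\muhat\neq0$ form a finitely generated semigroup. The inequalities decide the non-vanishing of $U_\muhat$ itself outside a set of density zero.
\bigskip

The proofs start from Letellier's plethystic formula. It identifies $U_\muhat$ with a multiplicity in the symmetric algebra of an infinite-dimensional module over a Levi subgroup $L$ of a Kac--Moody group. The difficulty is to reduce this to a problem of polynomial size, and truncating the module is not enough, since its first graded piece already has dimension $h^k$. We stratify the unipotent radical by Bruhat cells instead. We show that a smallest stratum containing a semistable point is indexed by an elliptic element of length exactly $\dim L$ (Theorem \ref{short}).

Several ingredients come from elsewhere. The determinantal form of the inequalities goes back to Belkale--Kumar \cite{BeK} and Ressayre \cite{R1}, and we use the formulation of Vergne--Walter \cite{VW}. Inequalities of this kind for tensor cones of Kac--Moody algebras were studied by Brown--Kumar \cite{BrK}, Ressayre \cite{R2} and Kumar--Ressayre \cite{KR}. Our polytope is cut out of a string cone of Berenstein--Zelevinsky \cite{BZ} and Littelmann \cite{Li}, written in the coordinates of \cite{NZ}. The unitary case uses the trace of an involution permuting the canonical basis, an idea due to Stembridge \cite{St}.

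We do not prove the analogue of the Knutson--Tao theorem, namely that $U_{N\muhat}\neq0$ implies $U_\muhat\neq0$. It holds in the examples of \S\ref{examples} and we expect it in general. For unitary groups it is false, by the example above.

\section{Preliminaries}

We fix integers $k\geq3$ and $h\geq4$. This is no restriction, since one can add trivial factors and zero parts. The inequalities $U_\muhat\neq0$ and $U'_\muhat\neq0$ refer to polynomials. As $U_\muhat$ has non-negative coefficients, $U_\muhat\ne0$ means that $U_\muhat(q)>0$ for every prime power $q$.

\subsection{Combinatorics}\label{comb}

{\bf Multi-partitions and the star-shaped graph}
\bigskip

\noindent Let $\calP(k,h)$ be the set of $k$-tuples of partitions of a common size $n\geq0$, each with at most $h$ parts. It is a semigroup under addition of parts. We put $U_0=U_0'=1$.

Consider the graph with vertex set $I=\{0\}\sqcup J$, where
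$$
J=\{[a,j]\mid1\leq a\leq k,\ 1\leq j\leq h-1\},
$$
in which $0$ is joined to each $[a,1]$ and $[a,j]$ is joined to $[a,j+1]$. Its Cartan matrix $(c_{ij})$ is invertible, because the Schur complement of the $J\times J$ block is $2-k(h-1)/h<0$. Let $Q=\bigoplus\Z\alpha_i$ be the root lattice, with the form $(\alpha_i,\alpha_j)=c_{ij}$. Let $(\omega_i)$ be the basis of $Q_\Q$ dual to $(\alpha_i)$, and put $X=\bigoplus\Z\omega_i$. The \emph{degree} of $\beta\in Q_\Q$ is $(\omega_0,\beta)$.

We write $W$ for the Weyl group, $\ell$ for its length function and $\leq$ for the Bruhat order. The subgroup $W_J\simeq(S_h)^k$ has longest element $w_J$. We put
$$
r=|I|,\qquad m=\ell(w_J)=k\binom h2,\qquad d=2m+r=k(h^2-1)+1 .
$$
If $\muhat$ is any $k$-tuple of vectors in $\Z^h$ with common sum $n$, put
$$
\beta_\muhat=n\alpha_0+\sum_{[a,j]\in J}(n-\mu^a_1-\cdots-\mu^a_j)\,\alpha_{[a,j]} .
$$
This is a bijection from such tuples onto $Q$. Under it $W_J$ permutes the entries of each $\mu^a$, and $(\beta_\muhat,\alpha_{[a,j]})=\mu^a_{j+1}-\mu^a_j$.
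\bigskip

\noindent{\bf The Kac--Moody algebra}
\bigskip

\noindent Let $\g=\fu^-\oplus\ft\oplus\fu^+$ be the complex Kac--Moody algebra of the graph \cite{Kac}, with generators $e_i,f_i$. We identify $\ft$ with $\ft^*$ by the invariant form. Let $\fl=\fu_L^-\oplus\ft\oplus\fu_L^+$ be the part of $\g$ of degree zero and $\fn$ the part of negative degree, so that $\fu^-=\fn\oplus\fu_L^-$. Let $L$ be the connected reductive group with Lie algebra $\fl$ whose maximal torus $T$ has character lattice $X$. Then $\dim L=d$.

For $\beta\in Q$ with $(\beta,\alpha_j)\leq0$ for all $j\in J$, let $S_\beta$ be the irreducible $L$-module of highest weight $-\beta$. Identify $e^{-\beta_\muhat}$ with the monomial $\prod x_{a,j}^{\mu^a_j}$. For $\muhat\in\calP(k,h)$, the character of $S_\muhat:=S_{\beta_\muhat}$ is then the product $s_\muhat$ of the Schur polynomials $s_{\mu^a}(x_{a,1},\dots,x_{a,h})$.

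If $V$ is a direct sum of modules $S_\muhat$, we put
$$
\Gamma(V)=\{\beta\in Q_\Q\mid S_{N\beta}\text{ occurs in }\Sym V\text{ for some }N\geq1\}.
$$
Since $\Sym V$ is a domain, a product of highest weight vectors is a highest weight vector. Hence the highest weights of $\Sym V$ form a semigroup, and $\Gamma(V)$ is a convex cone.

The cone $\Gamma(\fn)$ spans $Q_\Q$. Indeed, the first graded piece of $\fn$ is $(\C^h)^{\otimes k}$. By the Cauchy formula its symmetric algebra contains $S_\muhat$ whenever two of the $\mu^a$ are equal and the others are $(n)$. These $\beta_\muhat$ span $Q_\Q$ because $k\geq3$.

\subsection{Multiplicities and symmetric algebras}

Let $V_\muhat(q)$ be the generic multiplicities of \cite{L}, and let $\Psi=\sum V_\muhat(q)s_\muhat$, summed over the non-zero $\muhat\in\calP(k,h)$. We use the following known facts.

\begin{itemize}
\item The $V_\muhat(q)$ have non-negative integer coefficients \cite[\S1.1]{L}.
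\item We have $\Exp(u\Psi)=1+u\sum_{\muhat\neq0}\Tau_\muhat(u,q)s_\muhat$, and (\ref{LRV}) holds \cite[\S3.2, \S6.2]{LRV}.
\item For $\beta$ of positive degree, the coefficient of $e^{-\beta}$ in $\Psi$ is the Kac polynomial $A_\beta(q)$ of the graph \cite{HLRV}.
\item The polynomial $A_\beta$ is non-zero exactly when $\beta$ is a positive root, and equals $1$ for real roots \cite{Kac2}. Moreover $A_\beta(0)=\dim\g_\beta$ \cite{H}.
\end{itemize}

Let $\fM=\bigoplus_{i\geq0}\fM^i$ be the $q$-graded $L$-module with character $\Psi$. Since $\Exp$ computes the character of a symmetric algebra, these facts give the following.

\begin{proposition}\label{sym}
(1) For $\muhat\neq0$ we have
$$
u\,\Tau_\muhat(u,q)=\sum_{i,j}\big[(\Sym^j\fM)^i:S_\muhat\big]\,u^jq^i .
$$
In particular $U_\muhat\neq0$ if and only if $S_\muhat$ occurs in $\Sym\fM$, and $U'_\muhat\neq0$ implies $U_\muhat\neq0$.

\noindent(2) We have $\fM^0\simeq\fn$. For $i>0$, every weight of $\fM^i$ is a negative imaginary root.
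\end{proposition}

\subsection{Canonical bases}\label{can}

Let $\calB$ be the crystal $B(\infty)$ of $\g$, with highest element $b_\infty$. Let $\{G(b)\}_{b\in\calB}$ be the canonical basis of the enveloping algebra $\bU=\bU(\fu^-)$. Let $*$ be the anti-automorphism of $\bU$ fixing the $f_i$, and write $\tilde e_i^{\max}b=\tilde e_i^{\,\varepsilon_i(b)}b$.

For a dominant weight $\lambda$, let $V(\lambda)$ be the integrable module with highest weight vector $v_\lambda$. Let $V_w(\lambda)=\bU(\fu^+)v_{w\lambda}$ be the Demazure module. We need the following results of Kashiwara \cite{K1,K2,K3,K4}.

\begin{enumerate}
\item[(K1)] There is an involution $b\mapsto b^*$ of $\calB$ with $G(b)^*=G(b^*)$. The space $f_i\bU$ is spanned by the $G(b)$ with $\varepsilon_i(b)>0$.
\item[(K2)] We have $G(b)v_\lambda\neq0$ if and only if $\varepsilon_i(b^*)\leq(\lambda,\alpha_i)$ for all $i$. These vectors form a basis of $V(\lambda)$.
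\item[(K3)] For a reduced word $w=s_{i_1}\cdots s_{i_M}$, the set
$$\calB_w=\{b\mid\tilde e_{i_M}^{\max}\cdots\tilde e_{i_1}^{\max}b=b_\infty\}$$
depends only on $w$. These sets increase with $w$, their union is $\calB$, and $\calB_w^*=\calB_{w^{-1}}$. The vectors $G(b)v_\lambda$ with $b\in\calB_w$ span $V_w(\lambda)$.
\item[(K4)] Let $\{G^\vee(b)\}$ be the dual basis of the graded dual of $\bU$, and let $\partial_i$ be the transpose of left multiplication by $f_i$. Then $\partial_i^{\varepsilon_i(b)}G^\vee(b)$ is a non-zero multiple of $G^\vee(\tilde e_i^{\max}b)$, and higher powers of $\partial_i$ kill $G^\vee(b)$.
\end{enumerate}

We call $b\in\calB$ \emph{primitive} if $\varepsilon_j(b)=\varepsilon_j(b^*)=0$ for all $j\in J$.

\begin{lemma}\label{prim}
(1) The multiplicity of $S_\beta$ in $\Sym\fn$ is the number of primitive elements of weight $-\beta$.

\noindent(2) Up to sign, $U'_\muhat(0)$ is the number of primitive elements of weight $-\beta_\muhat$ fixed by $*$.
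\end{lemma}

\begin{proof}
Put $H=\bU/(\fu_L^-\bU+\bU\fu_L^-)$. By (K1), the classes of the $G(b)$ with $b$ primitive form a basis of $H$, and $*$ permutes this basis. The decomposition $\bU=\bU(\fn)\oplus\bU\fu_L^-$ and the symmetrization map give
$$
H\simeq\bU(\fn)/[\fu_L^-,\bU(\fn)]\simeq\Sym\fn\,/\,\fu_L^-\cdot\Sym\fn .
$$
The weight space of weight $-\beta$ on the right is the multiplicity space of $S_\beta$. This proves (1).

The antipode of $\bU$ equals $\pm*$ on each weight space, with a sign depending only on the weight. Under symmetrization it acts on $\Sym^j\fn$ by $(-1)^j$. By Proposition \ref{sym}, its trace on $H_{-\beta_\muhat}$ is therefore $-\Tau_\muhat(-1,0)=\pm U'_\muhat(0)$ for $\muhat\neq0$. This proves (2).
\end{proof}

\section{The asymptotic support of the multiplicities}

\subsection{Horn weights}\label{hornw}

Let $\varpi\in Q_\R$ and let $V$ be a $T$-module. We put
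$$
V(\varpi)=\bigoplus_{(\varpi,\alpha)<0}V_{-\alpha},\qquad V^\varpi=\bigoplus_{(\varpi,\alpha)=0}V_{-\alpha}.
$$
Suppose that $\varpi=w\omega_i$, with $w$ of minimal length. The positive roots $\alpha$ with $(\varpi,\alpha)<0$ are those made negative by $w^{-1}$. They are real, and there are $\ell(w)$ of them. Thus
$$\dim\fu_L^-(\varpi)+\dim\fn(\varpi)=\ell(w).$$

\begin{definition}
An element $\varpi\in\bigcup_{i\in I}W\omega_i$ is a \emph{Horn weight} if, for some $\psi\in\fn^\varpi$, the map
$$
\ad\psi:\fu_L^-(\varpi)\longrightarrow\fn(\varpi)
$$
is bijective.
\end{definition}

For a Horn weight we have $\ell(w)=2\dim\fu_L^-(\varpi)\leq kh(h-1)$, so there are finitely many Horn weights. The condition says that a determinant of size at most $m$, whose entries are linear in finitely many coordinates of $\psi$, is not identically zero.

\subsection{The polytope $\Pi(\muhat)$}\label{poly}

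Let $\calD$ be the set of $w\in W$ that are longest in their double coset $W_JwW_J$. Fix a reduced word $\mathbf j$ for $w_J$ and form the word
$$
(\mathbf j,0,\mathbf j,0,\dots,0,\mathbf j),\qquad\text{with $d$ occurrences of }0 .
$$
Read it from left to right, keeping a letter only if it increases the length of the product of the letters kept so far. The result is a reduced word $(i_1,\dots,i_M)$ beginning with $\mathbf j$, and
$$M\leq(d+1)m+d=O(k^2h^4).$$
Its product $w_\star$ is the Demazure product of the long word, that is, the largest product of a subword. Hence
\begin{equation}\label{wstar}
w_\star\in\calD,\qquad w_\star^{-1}=w_\star,\qquad y\leq w_\star\ \text{ whenever }\ell(y)\leq d .
\end{equation}

For $x\in\R^M$ and $i\in I$ define
$$
\sigma_p(x)=x_p+\sum_{s>p}c_{i_pi_s}x_s,\qquad
\tau_{i,p}(x)=\max\big(\{0\}\cup\{\sigma_s(x)\mid s\geq p,\ i_s=i\}\big),
$$
so that $\tau_{i,M+1}=0$. Let $E_i:\R^M\to\R^M$ be the piecewise linear map
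$$
E_i(x)_p=x_p-\tau_{i,p}(x)+\tau_{i,p+1}(x),
$$
and put
$$
\calC=\{x\in\R^M\mid E_{i_M}\cdots E_{i_1}(x)=0\}.
$$
We shall see in Lemma \ref{string} that $\calC$ is a convex rational polyhedral cone in $\R^M_{\geq0}$. For $\muhat\in\calP(k,h)$ we obtain a rational polytope
$$
\Pi(\muhat)=\Big\{x\in\calC\ \Big|\ x_1=\cdots=x_m=0,\quad\sigma_p(x)\leq0\text{ if }i_p\in J,\quad\sum_px_p\alpha_{i_p}=\beta_\muhat\Big\}.
$$
It satisfies $\Pi(N\muhat)=N\,\Pi(\muhat)$.

\subsection{Main results}

\begin{theorem}\label{main}
For $\muhat\in\calP(k,h)$ the following are equivalent.

(i) $U_{N\muhat}\neq0$ for some $N\geq1$.

(ii) $U'_{N\muhat}\neq0$ for some $N\geq1$.

(iii) $(\varpi,\beta_\muhat)\geq0$ for every Horn weight $\varpi$.

(iv) $\Pi(\muhat)$ is not empty.

\noindent Moreover, $U_{N\muhat}\neq0$ whenever $N\,\Pi(\muhat)$ contains an integer point.
\end{theorem}

\begin{theorem}\label{algo}
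There is a deterministic algorithm which decides the conditions of Theorem \ref{main} in time polynomial in $k$, $h$ and $\log(n+1)$, where $n$ is the size of $\muhat$. When they hold, it returns an integer $N\geq1$ with $U_{N\muhat}\neq0$.
\end{theorem}

\begin{corollary}\label{fg}
The set $\{\muhat\in\calP(k,h)\mid U_\muhat\neq0\}$ is a finitely generated semigroup. There is $\sighat\in\calP(k,h)$ such that $U_{\muhat+\sighat}\neq0$ for every $\muhat$ satisfying (iii). In particular, for fixed $k$ and $h$, among the $\muhat$ of size at most $n$ that satisfy (iii), the proportion with $U_\muhat=0$ is $O(1/n)$.
\end{corollary}

We prove Theorem \ref{main} and the corollary in \S\ref{proofmain}, and Theorem \ref{algo} in \S\ref{proofalgo}.

\section{Schubert varieties and elliptic elements}

The purpose of this section is to show that the primitive elements of $\calB_{w_\star}$ already generate the cone $\Gamma(\fn)$.

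\subsection{Affine charts of Schubert varieties}

We refer to \cite[Chapters 6--8]{Ku} for Kac--Moody groups and their Schubert varieties. Let $G$ be the minimal Kac--Moody group of $\g$ with maximal torus $T$. Let $B$ be its standard Borel subgroup and $P$ the standard parabolic subgroup with Levi factor $L$. Put $B_L=B\cap L$, with Lie algebra $\fb_L=\ft\oplus\fu_L^+$.

The negative unipotent group decomposes as $\sU^-=\sN\rtimes\sU_L^-$, with $\sU_L^-\subset L$. An element of $\sN$ acts on $\g$ and on each $V(\lambda)$ as the identity plus an operator that strictly lowers the degree.

For $w\in\calD$, the Schubert variety $X_w=\overline{BwP/P}$ is irreducible, projective and $L$-stable. Let $Y_w$ be its intersection with the open cell $\sN P/P$. Through $x\mapsto xP$ we identify
$$
Y_w=\sN\cap\bigcup_{y\leq w}ByB,
$$
and $L$ acts on it by conjugation. The $L/B_L$-bundle $\overline{BwB/B}\to X_w$ is trivial over $Y_w$, and $x\mapsto xB$ is a section of it.

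The open set $Y_w$ is the non-vanishing locus of the section $p\in V_w(\omega_0)^*$ dual to $v_{\omega_0}$. The corresponding line bundle is ample, and its $s$-th power has space of sections $V_w(s\omega_0)^*$. Hence $Y_w$ is affine and
\begin{equation}\label{ring}
\C[Y_w]=\bigcup_{s\geq0}p^{-s}\,V_w(s\omega_0)^* .
\end{equation}
In particular $\C[Y_w]^T=\C$.

Let $\Gamma_w$ be the set of $\beta\in Q_\Q$ such that $S_{N\beta}^*$ occurs in $\C[Y_w]$ for some $N\geq1$. It is a rational polyhedral cone, because the $\sU_L^-$-invariants of $\C[Y_w]$ form a finitely generated domain.

\begin{lemma}\label{dem}
The multiplicity of $S^*_\beta$ in $\C[Y_w]$ is the number of primitive elements of $\calB_w$ of weight $-\beta$. Consequently $\Gamma(\fn)$ is the increasing union of the $\Gamma_w$ for $w\in\calD$.
\end{lemma}

\begin{proof}
Put $V=V(s\omega_0)$ and $V_w=V_w(s\omega_0)$, with $s$ large. By (\ref{ring}), the multiplicity is the dimension of the weight space of $V_w/\fu_L^-V_w$ of weight $s\omega_0-\beta$.

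As $V_w$ is a direct summand of the $L$-module $V$, we have $\fu_L^-V_w=V_w\cap\fu_L^-V$. By (K1), $\fu_L^-V$ is spanned by the $G(b)v_{s\omega_0}$ with $\varepsilon_j(b)>0$ for some $j\in J$. The first assertion now follows from (K2) and (K3). The second follows from the first and Lemma \ref{prim}(1).
\end{proof}

\subsection{Transversality}

Fix $y\in W$. Let $C_y=(ByB/B)\cap(\sU^-B/B)$, an open subset of an affine space of dimension $\ell(y)$. Define
$$
\pi:C_y\to\sU_L^-,\qquad \pi(xaB)=a\quad(x\in\sN,\ a\in\sU_L^-).
$$
Then $x\mapsto xB$ identifies $\sN\cap ByB$ with $\pi^{-1}(1)$.

For $v\in V(\lambda)$ and $z\in W$, let $[v]_{z\lambda}$ be the coordinate of $v$ on a fixed extremal vector $v_{z\lambda}$. The functions
$$
\Delta_i(gB)=[gv_{\omega_i}]_{y\omega_i}\big/[gv_{\omega_i}]_{\omega_i}\qquad(i\in I)
$$
are regular and invertible on $C_y$. For $\lambda=\sum\lambda_i\omega_i\in X$ put $\Delta^\lambda=\prod\Delta_i^{\lambda_i}$.

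If $x\in\sN\cap ByB$, then $[xv_{\omega_i}]_{\omega_i}=1$, and $xv_{\omega_i}$ is a multiple of $v_{y\omega_i}$ plus vectors of higher weight. Therefore
\begin{equation}\label{semi}
\Delta^\lambda(bxb^{-1})=(y\lambda-\lambda)(b)\,\Delta^\lambda(x)\qquad(b\in B_L,\ x\in\sN\cap ByB).
\end{equation}

\begin{lemma}\label{trans}
Let $x\in\sN\cap ByB$ have finite centralizer in $B_L$. Then the map
$$(\pi,(\Delta_i)_{i\in I}):C_y\to\sU_L^-\times(\C^*)^I$$
is a submersion at $xB$.
\end{lemma}

\begin{proof}
Each $\xi\in\fu^+$ defines a tangent vector to $C_y$ at $xB$. Put $\zeta=\Ad(x^{-1})\xi$, and let $\zeta_-$ and $\zeta_0$ be its components in $\fu_L^-$ and $\ft$.

For $\lambda$ dominant, let ${\rm pr}$ be the projection of $V(\lambda)$ onto its part of top degree. It is $L$-equivariant and $\sN$-invariant, so
$$
{\rm pr}(xv_\lambda)=v_\lambda,\qquad
{\rm pr}(\xi xv_\lambda)={\rm pr}(\zeta v_\lambda)=\zeta_-v_\lambda+(\lambda,\zeta_0)v_\lambda .
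$$
We also have $[\xi xv_\lambda]_{y\lambda}=0$, since $y\lambda$ is the lowest weight of $V_y(\lambda)$. For $gB\in C_y$ the vector ${\rm pr}(gv_\lambda)$ is proportional to $\pi(gB)v_\lambda$. Taking first $\lambda$ regular and then $\lambda=\omega_i$, we get
$$
d\pi(\xi)=\zeta_-,\qquad d\log\Delta_i(\xi)=-(\omega_i,\zeta_0).
$$

It remains to show that $\xi\mapsto\zeta_-+\zeta_0$ maps $\fu^+$ onto $\fu_L^-\oplus\ft$. The invariant form identifies the dual of the target with $\fb_L$. Let $\theta\in\fb_L$ annihilate the image. Then for all $\xi\in\fu^+$
$$
(\Ad(x)\theta,\xi)=(\theta,\zeta)=(\theta,\zeta_-+\zeta_0)=0 .
$$
Since also $(\theta,\fu^+)=0$, the element $\Ad(x)\theta-\theta$ is orthogonal to $\fu^+$. It lies in $\fn$, so it is zero. Hence $\exp(\C\theta)\subset B_L$ centralizes $x$, which forces $\theta=0$.
\end{proof}

\subsection{Minimal semistable strata}

Fix $w\in\calD$ and write $Y=Y_w$. Only finitely many subtori of $T$ occur as the identity component $T_x^\circ$ of the stabilizer of a point $x\in Y$. Call $\beta\in\Gamma_w\cap Q$ \emph{generic} if
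\begin{itemize}
\item $(\beta,\alpha_j)<0$ for all $j\in J$, and
\item the character $\gamma=w_J\beta$ is non-trivial on every non-trivial $T_x^\circ$.
\end{itemize}
This excludes finitely many proper subspaces of $Q_\Q$.

The highest weight of $S_\beta^*$ is $\gamma$. Let $R_N\subset\C[Y]$ be the space of highest weight vectors of weight $N\gamma$, that is, of functions with
$$
f(bxb^{-1})=(-N\gamma)(b)\,f(x)\qquad(b\in B_L).
$$
Let $Y^{ss}$ be the open set where some $f\in R_N$ with $N\geq1$ does not vanish. It is not empty, since $\beta\in\Gamma_w$. Recall that $y\in W$ is \emph{elliptic} if it fixes no non-zero vector of $Q_\Q$.

\begin{theorem}\label{short}
Let $\beta\in\Gamma_w\cap Q$ be generic, and let $y\in W$ be of minimal length such that $Z=Y^{ss}\cap ByB$ is not empty. Then $y$ is elliptic and $\ell(y)=\dim L$.
\end{theorem}

\begin{proof}
The variety $\tilde Y=L\times^{B_L}Y\simeq L/B_L\times Y$ is projective over the affine variety $Y$. As $\gamma$ is regular dominant for $L$, it defines an ample $L$-linearized line bundle on $\tilde Y$. The invariant sections of its $N$-th power form the space $R_N$. The semistable locus is thus $L\times^{B_L}Y^{ss}$, and it has a good quotient $\calQ={\rm Proj}\bigoplus_NR_N$. This quotient is projective because $R_0=\C$.

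We first show that all semistable points have finite stabilizers. A closed orbit in the semistable locus is affine, so its stabilizer is reductive. This stabilizer is conjugate to a subgroup of $B_L$, so its identity component is a torus. After a further conjugation, this torus is $T_x^\circ$ for some $x\in Y^{ss}$. Some $f\in R_N$ is non-zero at $x$, so $\gamma$ is trivial on $T_x^\circ$. By genericity $T^\circ_x=1$. Thus the closed orbits have dimension $\dim L$. It follows that all orbits are closed and have finite stabilizers, and that the fibres of $Y^{ss}\to\calQ$ are the $B_L$-orbits.

By the minimality of $y$, the $B_L$-stable set $Z$ is closed in $Y^{ss}$. Its image in $\calQ$ is therefore projective, and every $B_L$-invariant regular function on $Z$ descends to this image. Hence
\begin{equation}\label{const}
\text{every $B_L$-invariant regular function on $Z$ is locally constant.}
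\end{equation}

On the other hand $y\leq w$, so $Z$ is open in $\sN\cap ByB=\pi^{-1}(1)$. By Lemma \ref{trans}, $Z$ is smooth of pure dimension $\ell(y)-m$, and $(\Delta_i):Z\to(\C^*)^I$ is a submersion. So $\Delta^\lambda$ is not locally constant on $Z$ when $\lambda\neq0$. By (\ref{semi}) and (\ref{const}), no $\lambda\neq0$ satisfies $y\lambda=\lambda$. Thus $y$ is elliptic.

We can therefore choose $N\geq1$ and $\lambda\in X$ such that $N\gamma=\lambda-y\lambda$ and such that $R_N$ defines a projective embedding of $\calQ$. For each $f\in R_N$, the function $f/\Delta^\lambda$ on $Z$ is $B_L$-invariant by (\ref{semi}), hence locally constant. So the image of $Z$ in $\calQ$ is finite, and $Z$ is a finite union of $B_L$-orbits of dimension $m+r$. Comparing dimensions gives $\ell(y)=2m+r=\dim L$.
\end{proof}

\begin{corollary}\label{finite}
We have $\Gamma(\fn)=\Gamma_{w_\star}$. In particular $\Gamma(\fn)$ is a rational polyhedral cone.
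\end{corollary}

\begin{proof}
By Lemma \ref{dem} it suffices to show that $\Gamma_w\subset\Gamma_{w_\star}$ for all large $w\in\calD$. We may assume that $w\geq w_\star$. By \S\ref{comb} we may also assume that $\Gamma_w$ spans $Q_\Q$.

Let $\beta\in\Gamma_w\cap Q$ be generic, and take $y$ and $Z$ as in Theorem \ref{short}. Then $y\leq w_\star$ by (\ref{wstar}), so $Z\subset Y_{w_\star}$. Some $f\in R_N$ with $N\geq 1$ therefore restricts to a non-zero highest weight vector in $\C[Y_{w_\star}]$, and $\beta\in\Gamma_{w_\star}$. The rays through generic elements are dense in $\Gamma_w$, and $\Gamma_{w_\star}$ is closed in $Q_\Q$. The inclusion follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{The inequalities}

We use the following result of Vergne and Walter, which can also be deduced from \cite{R1}. It is their statement for $H=-\varpi$, written in our notation.

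\begin{theorem}[{\cite[Theorem 1.1 and \S3]{VW}}]\label{VW}
Let $V$ be a finite direct sum of modules $S_\muhat$ and let $\varpi\in Q_\R$. For $\psi\in V^\varpi$ consider the map
$$t_\psi:\fu_L^-(\varpi)\to V(\varpi),\qquad\xi\mapsto\xi\psi .$$

(1) If some $t_\psi$ is surjective, then $(\varpi,\cdot)\geq0$ on $\Gamma(V)$.

(2) Suppose that $\Gamma(V)$ spans $Q_\Q$, and that $(\varpi,\cdot)\geq0$ defines a facet of $\Gamma(V)$ not contained in any $\alpha_j^\perp$ with $j\in J$. Then $\varpi^\perp$ is spanned by weights of $V$, and some $t_\psi$ is bijective.
\end{theorem}

\begin{proposition}\label{cones}
We have
$$
\Gamma(\fM)=\Gamma(\fn)=\{\beta\in Q_\Q\mid(\alpha_j,\beta)\leq0\text{ for }j\in J,\ \ (\varpi,\beta)\geq0\text{ for all Horn weights }\varpi\}.
$$
\end{proposition}

\begin{proof}
Let $\Gamma'$ be the cone on the right. Write $\fn_{\leq D}$ and $\fM_{\leq D}$ for the finite-dimensional submodules spanned by the weight spaces of weight $-\alpha$ with $\alpha$ of degree at most $D$. By Proposition \ref{sym}(2) we have $\Gamma(\fn)\subset\Gamma(\fM)$.

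We show that $\Gamma(\fM)\subset\Gamma'$. Let $\varpi$ be a Horn weight. All positive roots on which it is negative are real, so $\fM(\varpi)=\fn(\varpi)$ by Proposition \ref{sym}(2). Theorem \ref{VW}(1) thus applies to $\fM_{\leq D}$ for all large $D$. Hence $(\varpi,\cdot)\geq0$ on $\Gamma(\fM)=\bigcup_D\Gamma(\fM_{\leq D})$.

We show that $\Gamma'\subset\Gamma(\fn)$. By Corollary \ref{finite}, $\Gamma(\fn)=\Gamma(\fn_{\leq D})$ for all large $D$. Let $(\varpi,\cdot)\geq0$ define a facet of this cone not contained in any $\alpha_j^\perp$ with $j\in J$. By Theorem \ref{VW}(2), $\dim\fn_{\leq D}(\varpi)\leq m$ for all large $D$. So $\varpi$ is negative on only finitely many positive roots.

By \cite[Proposition 3.12]{Kac}, it follows that $\varpi=w\varpi^+$ with $w\in W$ and $\varpi^+$ dominant. The hyperplane $(\varpi^+)^\perp$ is spanned by roots, and every root in it is a combination of simple roots in it. Hence $\varpi^+$ is a positive multiple of some $\omega_i$, and after rescaling $\varpi=w\omega_i$. Taking $D$ so large that $\fn(\varpi)\subset\fn_{\leq D}$, Theorem \ref{VW}(2) shows that $\varpi$ is a Horn weight. Thus every facet inequality of $\Gamma(\fn)$ holds on $\Gamma'$.
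\end{proof}

\subsection{Strings}

For $b\in\calB$, let $\str(b)\in\Z^M_{\geq0}$ be the vector with entries
$$\str(b)_p=\varepsilon_{i_p}(\tilde e_{i_{p-1}}^{\max}\cdots\tilde e_{i_1}^{\max}b).$$
The map $\str$ is injective on $\calB_{w_\star}$, and an element $b\in\calB_{w_\star}$ has weight $-\sum_p\str(b)_p\alpha_{i_p}$.

Define $\kappa:\R^M\to\R^M$ by
$$
\kappa(x)_p=\tau_{i_p,1}\big(E_{i_{p-1}}\cdots E_{i_1}(x)\big).
$$
Like the $E_i$, this map is continuous, positively homogeneous and piecewise linear with integer coefficients. The next lemma is essentially contained in \cite{BZ,Li,NZ}. We include a proof because we need this particular description of the cone.

\begin{lemma}\label{string}
(1) The map $\str$ is a bijection from $\calB_{w_\star}$ onto $\calC\cap\Z^M$. If $x=\str(b)$ with $b\in\calB_{w_\star}$, then $\varepsilon_i(b^*)=\tau_{i,1}(x)$ and $\str(b^*)=\kappa(x)$.

\noindent(2) The set $\calC$ is a convex rational polyhedral cone contained in $\R_{\geq0}^M$.

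\noindent(3) Let $\rho=\sum_i\omega_i$. For $1\leq p\leq M$, let $z^{(p)}\in\Z^M$ have $t$-th entry $(s_{i_{t+1}}\cdots s_{i_p}\rho,\alpha_{i_t})$ for $t\leq p$ and $0$ for $t>p$. Then $z=\sum_pz^{(p)}$ is an interior point of $\calC$ in $\R^M$.
\end{lemma}

\begin{proof}
(1) Let $B_i=\{b_i(a)\mid a\in\Z\}$ be the elementary crystals. By \cite{K3} (see also \cite[\S2]{NZ}) there is a strict embedding of crystals
$$
\iota:\calB\to\calB\otimes B_{i_M}\otimes\cdots\otimes B_{i_1},\qquad
\iota(b^*)=\big(\tilde e_{i_M}^{\max}\cdots\tilde e_{i_1}^{\max}b\big)^*\otimes b_{i_M}(-x_M)\otimes\cdots\otimes b_{i_1}(-x_1),
$$
where $x=\str(b)$. For $x\in\Z^M$ write $\langle x\rangle=b_\infty\otimes b_{i_M}(-x_M)\otimes\cdots\otimes b_{i_1}(-x_1)$.

By the tensor product rule, $\varepsilon_i\langle x\rangle=\tau_{i,1}(x)$. If this number is positive, $\tilde e_i$ subtracts $1$ from $x_p$, where $p$ is the largest index with $i_p=i$ and $\sigma_p(x)=\tau_{i,1}(x)$. Among the $\sigma_s$ with $i_s=i$, this lowers $\sigma_p$ by $1$, lowers those with $s<p$ by $2$, and leaves the others unchanged. Iterating gives $\tilde e_i^{\max}\langle x\rangle=\langle E_i(x)\rangle$.

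Let $b\in\calB_{w_\star}$ and $x=\str(b)$. Then $\iota(b^*)=\langle x\rangle$, which gives the two formulas. Moreover $b^*\in\calB_{w_\star}$ by (K3) and (\ref{wstar}), so $x\in\calC$. Conversely, let $x\in\calC\cap\Z^M$. Then $\langle x\rangle$ is obtained from $\langle0\rangle=\iota(b_\infty)$ by applying operators $\tilde f_i$. So $\langle x\rangle=\iota(b^*)$ for some $b$, and the formula for $\iota$ shows that $b\in\calB_{w_\star}$ and $\str(b)=x$.

(2) By its definition, $\calC$ is a finite union of rational polyhedral cones. By (1) its integer points are non-negative, and it suffices to show that they are closed under addition.

The graded dual of $\bU$ is a polynomial ring on which the $\partial_i$ act as locally nilpotent derivations. Let $b,b'\in\calB_{w_\star}$ and $F=G^\vee(b)G^\vee(b')$. Apply to $F$ the highest power of $\partial_{i_1}$ that does not kill it, then the highest such power of $\partial_{i_2}$, and so on. By (K4) and the Leibniz rule, the sequence of exponents is $\str(b)+\str(b')$ and the final result is a non-zero constant.

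Now expand $F$ in the dual basis. By (K4), each step kills the terms for which $\varepsilon_{i_p}$ is not maximal, and sends the others to non-zero multiples of distinct basis vectors. So some $b''$ occurring in $F$ lies in $\calB_{w_\star}$ and has $\str(b'')=\str(b)+\str(b')$.

(3) The crystal of $V(\rho)$ embeds in $\calB$ compatibly with the $\tilde e_i$. Its extremal element of weight $s_{i_1}\cdots s_{i_p}\rho$ gives an element of $\calB_{w_\star}$ with string $z^{(p)}$. These $M$ vectors of $\calC$ form a unitriangular matrix, so by (2) their sum is an interior point.
\end{proof}

The first $m$ letters of our word lie in $J$ and include every element of $J$. So $\varepsilon_j(b)=0$ for all $j\in J$ if and only if the first $m$ entries of $\str(b)$ vanish. Together with Lemma \ref{string}(1), this gives the following.

\begin{corollary}\label{points}
The integer points of $\Pi(\muhat)$ are the strings of the primitive elements of $\calB_{w_\star}$ of weight $-\beta_\muhat$. The involution $*$ acts on them by $\kappa$.
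\end{corollary}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{sym}(1), condition (i) says that $\beta_\muhat\in\Gamma(\fM)$. By Proposition \ref{cones}, this is equivalent to (iii), and also to $\beta_\muhat\in\Gamma(\fn)$. By Corollary \ref{finite}, the latter means that $\beta_\muhat\in\Gamma_{w_\star}$. By Lemma \ref{dem} and Corollary \ref{points}, this holds if and only if some $N\,\Pi(\muhat)$ contains an integer point. Since $\Pi(\muhat)$ is a rational polytope, that is equivalent to (iv).

An integer point of $N\,\Pi(\muhat)$ gives a copy of $S_{N\muhat}$ in $\Sym\fn\subset\Sym\fM$, by Lemma \ref{prim}(1). This proves the last assertion of the theorem.

Proposition \ref{sym}(1) shows that (ii) implies (i). It remains to prove that (iv) implies (ii). Corollary \ref{points}, applied to all multiples of $\muhat$, shows that $\kappa$ preserves the set of rational points of $\Pi(\muhat)$. By continuity $\kappa$ maps $\Pi(\muhat)$ to itself. This set is non-empty, compact and convex, so $\kappa$ has a fixed point in it by Brouwer's theorem.

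The fixed point set is a finite union of rational polytopes, so it contains a rational point $x$. Choose $N\geq1$ with $Nx\in\Z^M$. Then $Nx$ is the string of a primitive element of weight $-\beta_{N\muhat}$ fixed by $*$. By Lemma \ref{prim}(2), $U'_{N\muhat}(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fg}]
By Proposition \ref{sym}(1), the set $\calS=\{\beta_\muhat\mid U_\muhat\neq0\}$ is a semigroup. Its cone is $\Gamma=\Gamma(\fM)$, which is rational polyhedral. Choose a finitely generated subsemigroup $\calS_0\subset\calS$ with the same cone. Then $\C[\Gamma\cap Q]$ is a finite module over the noetherian ring $\C[\calS_0]$, and so is its submodule $\C[\calS]$. Hence $\calS$ is finitely generated.

Next, $\calS$ generates the group $Q$. Let $\epsilon^a_j\in Q$ be the change in $\beta_\muhat$ when one box of $\mu^a$ moves from row $1$ to row $j$. Together with $\alpha_0$, these vectors generate $Q$. The tuples of \S\ref{comb} given by the Cauchy formula show that $\Z\calS$ contains $\alpha_0$ and all $\epsilon_j^a+\epsilon_j^b$ with $a\neq b$. The cube of the Steinberg character of $\GL_j(\F_q)$ contains the trivial character for every $j$ \cite[\S1.2]{L}. So $\Z\calS$ also contains each $\epsilon_j^1+\epsilon_j^2+\epsilon_j^3$, and therefore all the $\epsilon^a_j$.

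Write $\Gamma\cap Q=\bigcup_t(\gamma_t+\calS)$ with finitely many $\gamma_t$, and write $\gamma_t=\gamma'_t-\gamma''_t$ with $\gamma'_t,\gamma''_t\in\calS$. Then $\beta_\sighat=\sum_t\gamma''_t$ satisfies $\beta_\sighat+(\Gamma\cap Q)\subset\calS$. The points of $\Gamma\cap Q$ outside $\beta_\sighat+\Gamma$ lie on finitely many hyperplanes, which gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{algo}}\label{proofalgo}

The word $(i_1,\dots,i_M)$ and the point $z$ of Lemma \ref{string}(3) are computed in polynomial time from the action of $W$ on $Q$ and $X$. Indeed, $\ell(ws_i)>\ell(w)$ if and only if $w\alpha_i$ is positive, and all integers involved have polynomially many digits.

The cone $\calC$ may have exponentially many facets, so we construct a separation oracle for it. Put $K=(5M)^M$. Let $\calH$ be the set of non-zero linear forms on $\R^M$ with integer coefficients of absolute value at most $K$.

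In the evaluation of $E_{i_M}\cdots E_{i_1}(x)$, choose one term in each maximum. The points $x$ for which these terms achieve the maxima, and for which the result is $0$, form a cone that we call a \emph{piece}. The pieces cover $\calC$. Each $E_i$ multiplies the $\ell^1$-norms of the coordinate forms by at most $5M$, so a piece is defined by $O(M^3)$ inequalities $g\geq0$ with $g\in\calH$. This has two consequences.
\begin{itemize}
\item In polynomial time we can test whether a rational point lies in $\calC$ and, if it does, write down a piece containing it.
\item Every facet of $\calC$ is defined by a form in $\calH$.
\end{itemize}

\begin{lemma}\label{sep}
Given $x\in\Q^M\setminus\calC$, one can find in polynomial time a form $g\in\calH$ with $g\geq0$ on $\calC$ and $g(x)<0$.
\end{lemma}

\begin{proof}
We may assume that $x\in\Z^M$. Put
$$K'=2MK^2\|x\|_\infty,\qquad\epsilon=\frac1{K'+2},\qquad z'=z+(\epsilon,\epsilon^2,\dots,\epsilon^M).$$
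A non-zero integer form with coefficients bounded by $K'$ does not vanish at $z'$. If it is non-zero at $z$, it has the same sign at $z$ and $z'$. In particular $z'$ is an interior point of $\calC$.

Put $z(t)=(1-t)z'+tx$. For $0\leq t<1$, the point $z(t)$ lies on at most one of the hyperplanes $\ker g$ with $g\in\calH$. Indeed, suppose that $g_1,g_2\in\calH$ are independent and vanish at $z(t)$. Then the form $g_2(x)g_1-g_1(x)g_2$ vanishes at $z'$, so it is zero. Hence $g_1(x)=0$, and then $g_1(z')=0$, a contradiction.

The parameters $t$ at which the segment meets these hyperplanes are rational numbers of polynomial size. So any two of them differ by at least an explicit $\delta>0$ of polynomial size. One of them is the parameter $t_0\in(0,1)$ at which the segment leaves $\calC$. By bisection we find a rational $t_1$ with $\max(0,t_0-\delta)<t_1<t_0$. We then compute a piece $\calC'$ containing $z(t_1)$.

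No form of $\calH$ vanishes at $z(t)$ for $t_1\leq t<t_0$, so $z(t_0)\in\calC'$. Since $\calC'\subset\calC$, the segment leaves $\calC'$ exactly at $t_0$. Among the inequalities of $\calC'$, choose one, $g\geq0$, that fails first as $t$ increases from $t_1$. Then $g(z(t_0))=0$ and $g(z')>0>g(x)$. By the uniqueness proved above, $\ker g$ is the hyperplane of the facet of $\calC$ through $z(t_0)$. Hence $g\geq0$ on $\calC$.
\end{proof}

The other constraints defining $\Pi(\muhat)$ are explicit. So $\Pi(\muhat)$ has a polynomial time strong separation oracle. It is defined by inequalities whose size is bounded by a known polynomial in $k$, $h$ and $\log(n+1)$.

For a rational polyhedron given in this way, of any dimension, the ellipsoid method either finds a rational point in it or shows that it is empty, in polynomial time \cite[\S6.4]{GLS}. This decides condition (iv) of Theorem \ref{main}. If a point is found, we return a common denominator $N$ of its coordinates, and $U_{N\muhat}\neq0$ by the last assertion of Theorem \ref{main}. \qed

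\section{Examples}\label{examples}

{\bf The polygon inequalities}
\bigskip

\noindent Abbreviate the vertex $[1,j]$ by $j$, and put $\omega_{-1}=\sum_{a\geq2}\omega_{[a,1]}$ and $\omega_h=0$. For $1\leq j\leq h-1$ we have
$$
s_{j-1}s_j(\omega_{j-2}-\omega_j)=\omega_{j-1}-\omega_{j+1}.
$$
So $\varpi=\omega_{-1}-\omega_1$ equals $w\omega_{h-2}$ with $\ell(w)\leq2(h-1)$. It is negative on the $2(h-1)$ roots $\alpha_1+\cdots+\alpha_j$ and $\alpha_0+\alpha_1+\cdots+\alpha_j$, hence on no other positive root. The map $\ad f_0$ matches the negative root spaces of the first family with those of the second. Thus $\varpi$ is a Horn weight, and its inequality reads
\begin{equation}\label{polygon}
n-\mu^1_1\leq\sum_{a\geq2}(n-\mu^a_1).
\end{equation}
\bigskip

\noindent{\bf Triples with two rows}
\bigskip

\noindent Let $k=3$ and $\mu^a=(n-r_a,r_a)$ with $r_1\geq r_2\geq r_3$. By (\ref{polygon}), the condition $r_1\leq r_2+r_3$ is necessary for $U_{N\muhat}\neq0$. When it holds, $\muhat$ is the sum of
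$$
(n-2r_1)\,((1),(1),(1)),\qquad(r_2+r_3-r_1)\,((1^2),(1^2),(1^2)),
$$
$$
(r_1-r_3)\,((1^2),(1^2),(2)),\qquad(r_1-r_2)\,((1^2),(2),(1^2)).
$$
Each of these four triples has multiplicity $1$, so $U_\muhat\neq0$ and no stretching is needed.
\bigskip

\noindent{\bf Small values of $n$}
\bigskip

\noindent The tables of \cite[\S7]{LRV} list the non-zero $U_\muhat$ for $k=3$ and $n\leq5$. Some of the missing triples have the form $(\mu,\nu,(n))$ with $\mu\neq\nu$, and all their multiples vanish by orthogonality of characters. Up to order, the remaining ones are these:
$$
\begin{array}{c|l}
n&\muhat\\
\hline
4&((1^4),(3,1),(3,1))\\
5&((1^5),(3,1^2),(4,1)),\quad((1^5),(3,2),(4,1)),\quad((1^5),(4,1),(4,1)),\\
&((2,1^3),(4,1),(4,1)),\quad((2^2,1),(4,1),(4,1))
\end{array}
$$
Each of them violates (\ref{polygon}). So for $k=3$ and $n\leq5$, the conditions of Theorem \ref{main} are equivalent to $U_\muhat\neq0$.

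Our cone contains the cone of the Kronecker coefficients, which is $\Gamma((\C^h)^{\otimes k})$, and is in general larger. For $\muhat=((1^5),(3,2),(3,2))$ the tables give $U_\muhat=2$. The Kronecker coefficient of $N\muhat$ vanishes for every $N$, because the first partition has more than $2\cdot2$ parts.

\end{document}
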